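\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
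\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Sporadic character varieties]{Sporadic Smooth Character Varieties and a Symplectic Resolution of Type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Grady's tenfold is the sporadic symplectic resolution among moduli spaces of sheaves on K3 surfaces. We look for its counterparts among moduli spaces of principal bundles on punctured curves. For every simple group not of type $A$, we determine all smooth character varieties with at least two general local monodromies. Besides some explicit infinite series there are exactly four sporadic families, three of which have dimension ten. In the orbifold case we also decide when a symplectic resolution exists. The additive version of the example of type $E_6$ is a symplectic resolution of a ten-dimensional cone. We classify its walls and show that every projective symplectic resolution of the cone arises by wall-crossing. Finally, we prove that this singularity occurs on no quiver variety, and hence on no moduli space of semistable objects on a K3 surface.
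\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Consider a moduli space of semistable sheaves on a K3 surface, with a generic polarisation and a Mukai vector of positive square. One of three things happens.
\begin{itemize}
\item The Mukai vector is primitive and the moduli space is smooth.
\item The moduli space is O'Grady's singular tenfold, and it has a symplectic resolution \cite{OG99,LS06}.
\item The moduli space is singular and has no symplectic resolution \cite{KLS06}.
\end{itemize}
Building on work of Bayer and Macr\`i \cite{BM14}, Meachan and Zhang \cite{MZ16} extended this picture to Bridgeland stability. They described the birational geometry of the sporadic case by wall-crossing, and found that it produces no new holomorphic symplectic manifolds.

In the compact case there is now little room for further examples. The hyperk\"ahler SYZ conjecture has been proved \cite{EM26}, the manifolds of dimension at least $20$ with $b_2\geq 23$ are classified \cite{FWZ26}, and a classification for $b_2\geq5$ has been announced \cite{JS26}. One can still ask which other symplectic moduli problems have sporadic smooth members, and whether these are locally modelled on moduli of sheaves.

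Here we vary the structure group and work on punctured curves. For $\mathrm{GL}_n$, character varieties with generic semisimple local monodromies are smooth \cite{HLR11}, and symplectic resolutions of the non-generic ones are studied in \cite{BS23,ST22}. For other groups, genericity only gives an orbifold; see \cite{Boa14,KNWG24}. It is known that finite stabilisers are governed by Borel--de Siebenthal subgroups \cite{GLR22}, and we rely on this idea. The point of the present paper is that these subgroups can sometimes be avoided altogether, and that one can say exactly when.

\subsection{Summary of main results}

Let $G$ be a simply connected almost simple complex group. Take a curve of genus $g$ with $k+2$ punctures, where $g+k\geq1$. Let $M$ be the moduli space of $G$-local systems whose monodromies lie in the closures of given non-central conjugacy classes $\cC_1,\dots,\cC_k$ at the first $k$ punctures, and in general conjugacy classes at the last two. The terms \emph{minimal}, \emph{short} and \emph{rotation} are explained in Definition \ref{def:classes}.

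\begin{theorem*}[\ref{thm:class}]
Suppose that $G$ is not of type $A$. Then $M$ is smooth if and only if $g=0$ and $(G,\cC_1,\dots,\cC_k)$ appears in Table \ref{table}.
\end{theorem*}

\begin{table}[ht]
\begin{tabular}{lll}
\hline
$G$ & $\cC_1,\dots,\cC_k$ & $\dim M$\\
\hline
$C_n$ & one minimal class & $0$\\
$C_n$ & one rotation & $2n-2$ or $2n-4$\\
$D_n$ & one minimal class & $2n-6$\\
$D_n$ & one rotation & $2n-4$\\
\hline
$B_n$ & $k$ short classes & $2n(k-1)$\\
$C_2$ & $k-1$ short classes and one rotation & $4k-2$ or $4k-4$\\
$C_3$ & $k$ short classes & $8k-6$\\
$G_2$ & $k$ short classes & $6k-4$\\
\hline
$D_4$ & one semisimple class of type $A_2$ & $10$\\
$D_5$ & one semisimple class of type $A_4$ & $10$\\
$E_6$ & one minimal class & $10$\\
$D_4$ & two rotations of different kinds & $16$\\
\hline
\end{tabular}
\medskip
\caption{The smooth cases outside type $A$.}\label{table}
\end{table}

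The theorem also says which of the singular orbifolds $M$ have a symplectic resolution: only surfaces and two series of type $B$. Some small members of the table are familiar. The zero-dimensional cases in the first and fifth rows are symplectic and orthogonal hypergeometric local systems \cite{BH89}, and character varieties built from the short class of $G_2$ appear in \cite{BP16}.

The example of type $E_6$ has an additive version. Let $\cN\subset\mathfrak e_6$ be the nilpotent cone and $\bO$ the minimal nilpotent orbit, and put
\[
Y=\{(x,y,e)\in\cN\times\cN\times\overline{\bO}: x+y+e=0\}/\!\!/E_6 .
\]
Reductions of this kind appear in \cite{MT12}, and this triple of orbits is known in physics from the study of minimal conformal matter \cite{OSTY15}. Choosing Borel subalgebras containing $x$ and $y$ gives a space $Y_\theta\to Y$, which depends on a pair $\theta$ of dominant weights. Although $\overline{\bO}$ itself has no symplectic resolution, we have the following.

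\begin{theorem*}[\ref{thm:resolution}, \ref{thm:walls} and \ref{thm:models}]
The variety $Y$ is a normal cone of dimension ten.
\begin{enumerate}
\item For generic $\theta$, the map $Y_\theta\to Y$ is a symplectic resolution of Picard rank twelve.
\item There are two kinds of walls. Crossing one is a Mukai flop, either in Lagrangian copies of $\bP^5$ or in a $\bP^3$-bundle over a fourfold.
\item The movable cone is the product of two Weyl chambers of $E_6$, and every projective symplectic resolution of $Y$ is some $Y_\theta$.
\end{enumerate}
\end{theorem*}

This is the counterpart of the main theorem of \cite{MZ16}. For quiver varieties the corresponding statement is proved in \cite{BCS23}. Our last result shows that $Y$ is not one of these examples in disguise.

\begin{theorem*}[\ref{thm:notquiver}]
The completed local ring of $Y$ at its vertex is not isomorphic to a completed local ring of any quiver variety.
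\end{theorem*}

The scope of these results is limited in two ways. We construct no new compact hyperk\"ahler manifold, and the classification needs two general local monodromies. We also expect that $Y$ is a singularity of a contraction of a compact manifold of O'Grady's ten-dimensional type. Section \ref{sec:examples} gives numerical evidence for this, but we do not prove it.

\subsection{Outline of the paper}

Section \ref{sec:char} reduces the smoothness of $M$ to a question about root systems, which is answered in Section \ref{sec:proof}. In Section \ref{sec:cone} we construct the resolutions of $Y$. The results on walls are stated in Section \ref{sec:results} and proved in Section \ref{sec:wallproofs}. Section \ref{sec:quiver} compares $Y$ with quiver varieties, and Section \ref{sec:examples} contains examples. We work over $\bC$.

\section{Singularities of General Character Varieties}\label{sec:char}

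In this section we state the classification and describe the local structure of $M$.

\subsection{The moduli spaces}

Let $T\subset G$ be a maximal torus, with rank $r$, root system $\Phi$ and Weyl group $W$. The symbols $B_n$, $C_n$, $D_n$ for the type of $G$ assume $n\geq3$, $n\geq 2$, $n\geq4$ respectively. Set
\[
Z=G^{2g}\times\overline{\cC}_1\times\dots\times\overline{\cC}_k,\qquad
m(a,b,c)=\prod_j[a_j,b_j]\prod_i c_i .
\]
Let $s_1,s_2\in T$ have conjugacy classes $\cC(s_1),\cC(s_2)$, and define
\[
R=\{(z,h_1,h_2)\in Z\times\cC(s_1)\times\cC(s_2): m(z)h_1h_2=1\},\qquad M=R/\!\!/G .
\]
We always take $(s_1,s_2)$ in a sufficiently small dense Zariski open subset of $T^2$. In particular, each $s_i$ has centraliser $T$.

\begin{definition}\label{def:classes}
A class is \emph{minimal} if it contains the product of a central element and a long root element. For non-central $s\in T$, the \emph{type} of its class is the type of $\Phi_s=\{\alpha\in\Phi:\alpha(s)=1\}$. The class of $s$ is \emph{short} if $G$ is not simply laced and $\Phi_s$ contains all long roots. It is a \emph{rotation} if $G$ is of type $B$, $C$ or $D$ and $s$ has eigenvalues $t,t^{-1},\epsilon,\dots,\epsilon$ on the natural representation, with $\epsilon=\pm1$. For $D_4$ we allow each of the three eight-dimensional representations, which gives three \emph{kinds} of rotations.
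\end{definition}

In type $C_2$ a short class is a rotation. We say that we are in the \emph{orbifold case} if all $\cC_i$ are semisimple, or if $g=0$, $k=1$ and $\cC_1$ is minimal.

\begin{theorem}\label{thm:class}
Suppose that $G$ is not of type $A$. Then $M$ is non-empty of dimension $2g\dim G+\sum\dim\cC_i-2r$.
\begin{enumerate}
\item $M$ is smooth if and only if $g=0$ and the classes appear in Table \ref{table}.
\item In the orbifold case, a singular $M$ has a symplectic resolution if and only if either $\dim M=2$, or $G$ is of type $B_n$, $g=0$, $k=1$ and $\cC_1$ is minimal or a rotation.
\end{enumerate}
\end{theorem}

\subsection{Reductions of the structure group}

Let $H$ be a connected semisimple subgroup with $T\subset H\subset G$. An \emph{$H$-stratum} is a subset $F=H^{2g}\times F_1\times\dots\times F_k$ of $Z$, where each $F_i$ is a conjugacy class of $H$. There are finitely many pairs $(H,F)$. We say that $F_i$ \emph{meets} a simple factor of $H$ if its image in the corresponding factor of the adjoint group is non-trivial. We call $F$ \emph{full} if $g\geq1$ or if every simple factor is met by some $F_i$. Equivalently, only the centre of $H$ acts trivially on $F$.

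We use two standard facts \cite{AMM98,Boa14}. First, the product map $F\times\cC_H(h_1)\times\cC_H(h_2)\to H$ is a submersion at each tuple with finite centraliser. Second, the tuples with finite centraliser and product $1$ form a symplectic orbifold modulo conjugation.

\begin{lemma}\label{lem:full}
No tuple in $R$ lies in a proper parabolic subgroup. Moreover, $R$ contains a point of $F\times H\times H$ if and only if $F$ is full.
\end{lemma}

\begin{proof}
Suppose a tuple lies in a proper parabolic subgroup containing $T$, and let $\chi$ be a non-trivial character of that subgroup. Then $\chi(w_1s_1)\chi(w_2s_2)$ lies in a fixed finite set for some $w_1,w_2\in W$. This fails for general $(s_1,s_2)$.

If $F$ is not full, then some simple quotient $\pi\colon H\to H'$ kills $F$. A point of $R$ in $F\times H\times H$ makes $\pi(w_1s_1)$ conjugate to $\pi(w_2s_2)^{-1}$ for some $w_i\in W$. This also fails in general.

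Now let $F$ be full. The generic stabiliser of a torus action is its kernel, so $T$ has finite stabiliser at a general point of $F$. Hence a general $(z,h_1)\in F\times H$ has finite centraliser in $H$. We may also assume that $h_1$ and $h_2=(m(z)h_1)^{-1}$ are regular semisimple. By submersivity, this solution persists when the classes of $h_1$ and $h_2$ are perturbed. So solutions exist for a dense constructible set of pairs $(s_1,s_2)$.
\end{proof}

In particular $R\neq\emptyset$. By \cite{Ric88}, all orbits in $R$ are closed and have finite stabilisers.

\subsection{Local structure}

Fix $p=(z,h_1,h_2)\in R$. Let $Z_z$ be the $G$-stratum of $z$, which is full. Let $\Gamma\subset G_{\mathrm{ad}}$ be the stabiliser of $p$; it lies in the maximal torus centralising $h_1$. Let $V$ be the middle cohomology of
\[
\fg\longrightarrow T_zZ_z\oplus T_{h_1}\cC(s_1)\oplus T_{h_2}\cC(s_2)\longrightarrow\fg .
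\]
It is a symplectic representation of $\Gamma$. The first map is injective and the second is surjective. Each $T_{h_i}\cC(s_i)$ is the quotient of $\fg$ by a trivial representation of dimension $r$. Therefore
\begin{equation}\label{eq:V}
V\oplus\bC^{2r}\cong T_zZ_z
\end{equation}
as representations of $\Gamma$. An element of finite order which acts trivially on $T_zZ_z$ acts trivially on $Z_z$. So $\Gamma$ acts faithfully on $V$.

By submersivity, $R$ is locally analytically the product of a smooth germ and a slice to $Z_z$ in $Z$. This gives the dimension formula in Theorem \ref{thm:class}. If $Z_z$ is open, then $M$ is locally $V/\Gamma$.

\begin{lemma}\label{lem:orbifold}
If $M$ is smooth, then we are in the orbifold case. In the orbifold case, $Z_z$ is open for every point of $R$.
\end{lemma}

\begin{proof}
A non-closed class whose boundary is central is minimal. So we are in the orbifold case exactly when the open $G$-stratum is the only full one. With Lemma \ref{lem:full} this proves the second claim.

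Otherwise there is a point of $R$ over a boundary stratum. Since $\Gamma$ acts faithfully on $V$, we can choose it with $\Gamma=1$. The closure of a conjugacy class is singular along its boundary. Indeed, this reduces to nilpotent orbits, and a smooth Poisson variety which is symplectic outside codimension two is symplectic everywhere. Hence $M$ is singular.
\end{proof}

Call $H$ \emph{special} if it is semisimple and is the centraliser of some $t\in T$ of prime order in $G_{\mathrm{ad}}$. By \cite{BdS49}, special subgroups are obtained by deleting a node with prime label from the affine Dynkin diagram, and $Z(H)/Z(G)=\langle t\rangle$. They exist in every type except $A$.

\begin{proposition}\label{prop:criterion}
In the orbifold case, $M$ is singular if and only if some special subgroup has a full stratum $F$. If such an $F$ has codimension at least four in $Z$, then $M$ has no symplectic resolution.
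\end{proposition}

\begin{proof}
The quotient $V/\Gamma$ is singular exactly when $\Gamma\neq1$, since a symplectic group contains no pseudo-reflections. Let $t\in\Gamma$ have prime order. Its centraliser is connected because $G$ is simply connected. It is semisimple because it lies in no proper parabolic subgroup. So the first claim follows from Lemma \ref{lem:full}.

For the second claim, choose $p\in R\cap(F\times H\times H)$. Then $T_zF=(T_zZ)^t$, so $\codim V^t=\codim F$ by \eqref{eq:V}. An element of $\Gamma$ which fixes $V^t$ pointwise acts trivially on $F$, and therefore lies in $Z(H)/Z(G)=\langle t\rangle$. Thus $M$ is locally $V/\langle t\rangle$ at a general point of $V^t$. This singularity is analytically $\bQ$-factorial and terminal, so it has no crepant resolution.
\end{proof}

We shall use the following property of the minimal nilpotent orbit $\bO\subset\fg$ throughout the paper.

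\begin{lemma}\label{lem:minimal}
Let $\fh\subset\fg$ be a reductive subalgebra containing $\ft$, and let $e\in\bO\cap\fh$. Then $e$ lies in a single simple factor of $\fh$, and it belongs to the minimal orbit of that factor.
\end{lemma}

\begin{proof}
In any simple Lie algebra, the minimal orbit consists of the non-zero nilpotent elements with $[e,[e,\fg]]=\bC e$. Let $e'\neq0$ be the component of $e$ in some simple factor, and complete it to an $\mathfrak{sl}_2$-triple $(e',h',f')$ in that factor. Then $[e,[e,f']]=-2e'$, so $e=e'$. The same criterion gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:proof}

By Lemma \ref{lem:orbifold} we may assume that we are in the orbifold case. We apply Proposition \ref{prop:criterion}. The special subgroups that we need are listed below. The list is complete for the classical types, $G_2$ and $E_6$.
\[
\begin{array}{ll@{\qquad}ll}
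B_n: & D_j\times B_{n-j}\ (2\leq j\leq n), & G_2: & A_2,\ A_1\times A_1,\\
C_n: & C_j\times C_{n-j}\ (1\leq j\leq n-1), & E_6: & A_5\times A_1,\ A_2^3,\\
D_n: & D_j\times D_{n-j}\ (2\leq j\leq n-2), & F_4,E_7,E_8: & B_4,\ A_7,\ D_8 .
\end{array}
\]
Here $D_2=A_1\times A_1$, $D_3=A_3$, and $C_1$ consists of long roots.

\subsection{One minimal class}

By Lemma \ref{lem:minimal}, a full stratum exists exactly when some special subgroup is simple and contains a long root. So $M$ is smooth in types $C_n$, $D_n$, $E_6$ and singular in the other types.

We have $\dim\bO=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. The full strata for $B_4\subset F_4$, $A_7\subset E_7$ and $D_8\subset E_8$ therefore have codimensions $4$, $20$ and $32$. For $G_2$ the space $M$ is a surface. For $B_n$ the only full strata belong to $D_n$ and have codimension two.

\subsection{One semisimple class}

Let $g=0$, $k=1$, and let $\cC_1$ be the class of $s\in T$. The $H$-strata are the $H$-classes of the elements $ws$ with $w\in W$. Such a stratum meets a simple factor exactly when some root of that factor lies outside $\Phi_{ws}$. Its codimension is the number of roots outside $\Phi_H\cup\Phi_{ws}$.

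For $G$ of type $D$, $E$ or $F_4$ and the listed subgroups of order two elements, this codimension is at least four. Indeed, the Weyl group of $H$ is transitive on $\Phi\setminus\Phi_H$, and this set contains pairwise non-proportional roots with $\beta_1+\beta_2=\beta_3+\beta_4$. If at most one pair $\pm\beta$ in it were non-trivial on $ws$, then none would be, and $s$ would be central.

In the classical types we write $s=(t_1,\dots,t_n)$ in the natural representation.

\emph{Types $F_4$, $E_7$, $E_8$.} The listed subgroup is simple and contains roots of every length. So it has a full stratum.

\emph{Type $E_6$.} We need two orthogonal roots outside $\Phi_s$. If there are none, then $\Phi_s$ contains the subsystem $\beta^\perp$ of type $A_5$ for every $\beta\notin\Phi_s$. Then $\Phi_s$ has type $A_5$ or $A_5\times A_1$, and so it determines $\beta$ up to sign. This is absurd, so $A_5\times A_1$ has a full stratum.

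\emph{Type $G_2$.} A short class does not meet a factor consisting of long roots, and both special subgroups have such a factor. Any other class gives a full stratum for $A_2$. Its codimension is at least four, since any two non-proportional short roots generate the root lattice.

\emph{Type $B_n$.} A short class never meets the factor $D_j$. Any other class gives a full stratum for $D_n$, of codimension $2\,\#\{i:t_i\neq1\}$. This equals two exactly for rotations. A rotation gives no full stratum with $j<n$.

\emph{Type $C_n$.} A rotation meets at most one of the two factors. Suppose that $s$ is not a rotation.

If $t_1\neq\pm1$, then $s$ gives a full stratum for $C_1\times C_{n-1}$ of codimension at least $2(n-1)$. The codimension is two only if $n=2$ and $t_2=t_1^{\pm1}$, and then $\dim M=2$. If all $t_i=\pm1$, then both signs occur at least twice. This gives a full stratum for $C_2\times C_{n-2}$ of codimension at least eight.

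\emph{Type $D_n$ with $n\geq5$.} A rotation is central in one of the two blocks. Suppose that $s$ gives no full stratum for $D_2\times D_{n-2}$.

If $t_1\neq t_2^{\pm1}$, then $t_3=\dots=t_n=\epsilon$ with $\epsilon=\pm1$. We may assume $t_1\neq\epsilon$. The same argument for the pair $(t_1,t_3)$ gives $t_2=\epsilon$, so $s$ is a rotation.

Otherwise all $t_i$ agree up to inversion, and $s$ has type $A_{n-1}$. Such an element misses one simple factor of $D_2$, so there is no full stratum when $n=5$. When $n\geq6$ it gives a full stratum for $D_3\times D_{n-3}$.

\emph{Type $D_4$.} The roots split into three subsystems of type $A_1^4$, which $W$ permutes transitively. A full stratum exists if and only if $\Phi_s$ is disjoint from one of them. Roots from different subsystems are not orthogonal, and a subsystem of type $A_2$ meets all three. So there is no full stratum exactly when $\Phi_s$ contains $A_2$. This means that $s$ has type $A_2$ or is a rotation.

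\subsection{Several classes or positive genus}

Now all classes are semisimple, and $g\geq1$ or $k\geq2$. Every stratum of a special subgroup then has codimension at least four, because each factor of $Z$ contributes at least two. If $g\geq1$, every stratum is full. So let $g=0$ and $k\geq2$.

Any class can be made to meet a given simple factor, provided that the factor contains roots of every length occurring in $G$. This gives full strata for $F_4$, $E_6$, $E_7$ and $E_8$. It also does so for $C_n$ with $n\geq4$, using $C_2\times C_{n-2}$, and for $D_n$ with $n\geq6$, using $D_3\times D_{n-3}$.

In types $B_n$, $C_3$ and $G_2$, every special subgroup has a factor consisting of long roots. So there is no full stratum if all classes are short. If some class is not short, then it meets $D_n$, $C_1$ or $A_2$ respectively. For $C_3$, a second class meets $C_2$. In each case we obtain a full stratum.

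In type $C_2$, a short class meets neither factor of $C_1\times C_1$. Any other rotation meets exactly one factor, which we may choose, and all remaining classes meet both. This gives the row $C_2$ of the table.

In type $D_5$, every class can be made to meet two of the three simple factors of $D_2\times D_3$. A second class meets the third.

In type $D_4$, a class which is not a rotation can be made to meet three of the four factors, and a second class meets the fourth. The three kinds of rotations correspond to the three partitions of the factors into two pairs. A rotation meets exactly one pair of its partition, which we may choose. So two rotations give a full stratum if and only if they are of the same kind, and three rotations always do.

\subsection{Conclusion}

This proves (1). It also shows that in the singular cases a full stratum of codimension at least four exists, apart from the cases listed in (2). Symplectic orbifold surfaces have symplectic resolutions.

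In the two series of type $B_n$, a non-trivial element of $\Gamma$ has centraliser $D_n$. A maximal torus of $G_{\mathrm{ad}}$ contains only one such element, and its fixed locus has codimension two. So $M$ has transversal $A_1$-singularities, and one blow-up resolves them symplectically. \qed

\section{The Cone of Type $E_6$}\label{sec:cone}

From now until the end of Section \ref{sec:quiver}, $G$ is the adjoint group of type $E_6$. We have $\dim G=78$, $\dim\cN=72$ and $\dim\bO=22$.

\subsection{The singular space}

Let $N\subset\cN\times\cN\times\overline{\bO}$ be the subscheme defined by $x+y+e=0$, so that $Y=N/\!\!/G$. Scaling the triples makes $Y$ a cone. A triple is \emph{irreducible} if it lies in no proper parabolic subalgebra. An irreducible triple has a closed orbit, a finite stabiliser, and $e\neq0$.

The map $x+y+e$ is a moment map on each product of orbits, so it is a submersion there at every irreducible triple. Near such a triple, $N$ is therefore the product of a smooth germ and the slices to the orbits of $x$ and $y$ in $\cN$.

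\begin{proposition}\label{prop:cone}
The variety $Y$ is normal of dimension ten. The reducible triples map to a subset of dimension at most four. There is an irreducible triple with $x$ subregular and $y$ regular.
\end{proposition}

\begin{proof}
Take a reducible triple and a minimal parabolic subalgebra $\fl\oplus\mathfrak u$ containing it. Its projection $(x',y',e')$ is irreducible in $\fl$, and $e'\in\overline{\bO}$. On a simple factor where $e'$ vanishes, the nilpotent elements $x'=-y'$ would lie in a Borel subalgebra. So, by Lemma \ref{lem:minimal}, either $\fl=\ft$, or $\fl'=[\fl,\fl]$ is simple and $e'$ lies in its minimal orbit.

Let $r'$ and $h'$ be the rank and the Coxeter number of $\fl'$, with $(r',h')=(0,1)$ if $\fl'=0$. Put $n'=h'-r'-1$. Then $n'=1$ for $D_4$, $n'=2$ for $D_5$, and $n'=0$ otherwise. By submersivity, the irreducible nilpotent triples in $\fl'$ form a set of dimension at most $\dim\fl'+2n'$. This gives the bound $2n'\leq4$ for their image in $Y$.

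By \cite[Proposition 1.2]{Lus84}, the dimension of $\bO\cap(e'+\mathfrak u)$ is at most half the difference of the orbit dimensions, which is $12-h'$. So the reducible triples of this kind form a set of dimension at most
\[
2\dim\mathfrak u+\dim\fl'+2n'+12-h'=83+n'\leq85 .
\]

The scheme $N$ is cut out by twelve equations in the Cohen--Macaulay variety $\fg\times\overline{\bO}$ of dimension $100$. Its irreducible locus is normal of dimension $88$, and the complement has dimension at most $85$. So $N$ is Cohen--Macaulay of pure dimension $88$, and it is normal by Serre's criterion. It is connected because it is a cone. Hence $Y$ is normal of dimension ten.

Finally, the locus where $x$ is not regular is cut out by six equations in a cone of dimension $70+22$. It has dimension at least $86$, so it contains an irreducible triple. By the local product structure, there is a nearby triple with $x$ subregular and $y$ regular.
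\end{proof}

\subsection{Stability}

Let $\cB$ be the flag variety, and put
\[
\cZ=\{(x,y,e,\fb_1,\fb_2)\in\fg^2\times\overline{\bO}\times\cB^2: x\in\fb_1,\ y\in\fb_2,\ x+y+e=0\}.
\]
The images of $x$ and $y$ in the abstract Cartan algebra define a map $\cZ\to\ft\oplus\ft$. Its zero fibre $\cZ_0$ is the zero fibre of the moment map on $T^*\cB\times T^*\cB\times\overline{\bO}$.

Let $\Theta\subset\ft_\bR^*\oplus\ft_\bR^*$ be the product of the two open dominant chambers. A rational $\theta=(\theta_1,\theta_2)\in\Theta$ defines an ample $\bQ$-line bundle on $\cB^2$. We set
\[
\cY_\theta=\cZ/\!\!/_\theta G,\qquad Y_\theta=\cZ_0/\!\!/_\theta G .
\]
These are projective over the cones $(\fg\times\overline{\bO})/\!\!/G$ and $Y$ respectively.

Suppose that $T$ normalises $\fb_1$ and $\fb_2$, and let $\theta_i'$ be the $W$-conjugate of $\theta_i$ which is dominant for $\fb_i$. At a semistable point, the Hilbert--Mumford criterion gives
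\begin{equation}\label{eq:HM}
(\theta_1'+\theta_2')(\nu)\leq0
\end{equation}
for every cocharacter $\nu$ of $T$ such that $\lim_{u\to0}\nu(u)(x,y,e)$ exists. Every point over an irreducible triple is stable. The next lemma is the key step.

\begin{lemma}\label{lem:stabiliser}
Let $z\in\cZ$ be $\theta$-polystable, with stabiliser $S$. Then $S$ is the centre of a Levi subgroup $H$, and so is a torus. Either $H$ is a maximal torus, or its derived group is simple and $e\neq0$.
\end{lemma}

\begin{proof}
The group $S$ is reductive and lies in the intersection of two Borel subgroups. So we may assume that $S\subset T$ and that $T$ normalises $\fb_1$ and $\fb_2$. Let $\fh=\fg^S$. It contains $x$, $y$ and $e$.

Suppose that $e$ has zero component in a simple factor $\fh'$ of $\fh$. The components of $x$ and $y$ in $\fh'$ then satisfy $x'=-y'\in\fb_1\cap\fb_2$. Let $\nu_i$ be the sum of the coroots of $\fh'$ which are positive for $\fb_i$. Both $\nu_1$ and $\nu_2$ satisfy \eqref{eq:HM}.

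On the other hand, $\nu_1+\nu_2$ is twice the sum of the coroots of $\fh'$ which are positive for both $\fb_1$ and $\fb_2$. The weight $\theta_1'+\theta_2'$ is strictly positive on each of these. So there are no such coroots, and $x'\in\ft$. But then the maximal torus of $\fh'$ fixes $z$ and lies in $S$. This is impossible, because $S$ centralises $\fh'$.

By Lemma \ref{lem:minimal}, $\fh$ has at most one simple factor. If it has one, then the roots of $\fg$ in the rational span of its roots form an irreducible Levi subsystem, of type $A$, $D$ or $E_6$. None of these has a proper irreducible closed subsystem of full rank \cite{BdS49}. Hence $\fh$ is the Lie algebra of a Levi subgroup $H$. The centre of $H$ contains $S$ and fixes $z$. It is connected because $G$ is adjoint.
\end{proof}

Let $\varpi_1^\vee$ and $\varpi_2^\vee$ be the fundamental coweights whose centralisers have types $D_5$ and $A_5$. Their $W$-orbits consist of $27$ minuscule coweights and of the $72$ coroots. Let $\cA$ be the arrangement of the hyperplanes
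\begin{equation}\label{eq:walls}
\theta_1(a)+\theta_2(b)=0,\qquad a,b\in W\varpi_i^\vee,\quad i=1,2 .
\end{equation}
We call $\theta\in\Theta$ \emph{generic} if it lies on none of them.

\begin{theorem}\label{thm:resolution}
For generic $\theta$, the map $Y_\theta\to Y$ is a projective symplectic resolution. Outside a subset of codimension four, every singularity of $Y$ is transversally a Kleinian singularity of type $E_6$.
\end{theorem}

\begin{proof}
Let $z$ be polystable, and suppose that $H\neq G$ in Lemma \ref{lem:stabiliser}. A proper connected subdiagram of $E_6$ omits an end node. So $S$ contains a conjugate of $\varpi_1^\vee$ or $\varpi_2^\vee$. By \eqref{eq:HM}, $\theta_1'+\theta_2'$ vanishes on $S$, so $\theta$ is not generic.

Thus, for generic $\theta$, every semistable point is stable, has trivial stabiliser and has $e\neq0$. The fibres of $\cY_\theta\to\ft\oplus\ft$ are then free Hamiltonian reductions of products of $\bO$ with two twisted cotangent bundles of $\cB$. So this map is smooth, with symplectic fibres of dimension $144+22-156=10$.

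Stratify $\cY_\theta$ by the relative position of $\fb_1$ and $\fb_2$. For fixed flags, $e$ ranges over $\bO\cap(\fb_1+\fb_2)$, and then $x$ ranges over a torsor under $\fb_1\cap\fb_2$. The stabiliser of the flags has dimension $\dim(\fb_1\cap\fb_2)$. So a non-empty stratum has dimension
\begin{equation}\label{eq:strata}
\dim\bigl(\bO\cap(\fb_1+\fb_2)\bigr).
\end{equation}
Only the stratum of opposite flags has dimension $22$, and it is irreducible. Hence $\cY_\theta$ is irreducible. By Stein factorisation, its fibre over the vertex of the cone is connected. Every component of $Y_\theta$ meets this fibre, so $Y_\theta$ is connected.

An irreducible triple in $N$ has trivial stabiliser. Indeed, an element of finite order which centralises it also normalises a Borel subalgebra containing $x$ and one containing $y$, and so fixes a stable point. Over the irreducible locus, $Y_\theta\to Y$ is therefore locally modelled on the product of two Springer resolutions. In particular it is birational. The last assertion follows from Proposition \ref{prop:cone} and the Brieskorn--Slodowy description of the subregular slice \cite{Slo80}.
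\end{proof}

\section{Classification of Walls: Results}\label{sec:results}

We now describe how $Y_\theta$ depends on $\theta$. Write $X_j$ for the cone obtained by contracting the zero section of $T^*\bP^j$.

\begin{theorem}\label{thm:walls}
Let $\theta_0\in\Theta$ be a general rational point of one of the hyperplanes \eqref{eq:walls}. Let $\theta_\pm$ be nearby generic points on its two sides. Then $Y_{\theta_0}$ is singular. At each singular point, the contractions $Y_{\theta_\pm}\to Y_{\theta_0}$ are locally the two symplectic resolutions of
\begin{itemize}
\item $\bC^4\times X_3$, if $a$ and $b$ are minuscule;
\item $X_5$, if $a$ and $b$ are coroots.
\end{itemize}
\end{theorem}

So every hyperplane of $\cA$ which meets $\Theta$ is a flopping wall. For generic $\theta$, descent of line bundles from $\cB^2$ defines a linear map
\[
\ell\colon\ft_\bR^*\oplus\ft_\bR^*\longrightarrow N^1(Y_\theta/Y).
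\]
It plays the role of the Bayer--Macr\`i map.

\begin{theorem}\label{thm:models}
The map $\ell$ is an isomorphism, compatible with the birational maps between the spaces $Y_\theta$. It sends $\overline\Theta$ onto the movable cone, and the chambers of $\cA$ in $\Theta$ onto the ample cones of the spaces $Y_\theta$. The projective symplectic resolutions of $Y$, up to isomorphism over $Y$, are in bijection with these chambers.
\end{theorem}

\section{Classification of Walls: Proofs}\label{sec:wallproofs}

\subsection{Flopping walls}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
We first find a strictly semistable point. Let $L$ be the centraliser of $\nu=\varpi_i^\vee$, and let $\fl'$ be its derived algebra. The components of the fixed locus of $\nu$ in $\cB^2$ are copies of $\cB_L^2$. They are indexed by the pairs $(a,b)$ in $W\nu$. On the given component, $\nu$ acts trivially on the line bundle $\theta_0$.

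There are irreducible triples in $\fl'$ with $e$ minimal. For example, take $x$ regular in the Cartan subalgebra and $e$ with all root coordinates non-zero. So the analogue of $\cY_{\theta_0}$ for $\fl'$ is non-empty. It is projective over a cone, equivariantly for scaling, and so it has a point over the vertex.

This gives a point of $\cZ_0$ which is fixed by $\nu$ and is $L$-semistable. By Kempf's criterion \cite{Kem78}, a point fixed by a torus is semistable if it is semistable for the centraliser of that torus. So the point is strictly $G$-semistable.

Now let $z\in\cZ_0$ be any polystable point with $S\neq1$. If $\dim S\geq2$, then \eqref{eq:HM} places $\theta_0$ in one of finitely many subspaces of codimension at least two. So $S\cong\bC^*$. By Lemma \ref{lem:stabiliser}, $H$ has type $D_5$ or $A_5$ according to the hyperplane, and $e\neq0$.

Hence $z$ is a smooth point of $T^*\cB\times T^*\cB\times\overline{\bO}$. Let $V=T_z(Gz)^\perp/T_z(Gz)$ be its symplectic slice. As in \eqref{eq:V}, we have an isomorphism of representations of $S$
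\[
V\oplus\bC^{10}\cong T_e\bO=[\fg,e].
\]
The fixed part $[\fh,e]$ has dimension $14$ for $D_5$ and $10$ for $A_5$. All other weights are $\pm1$. This is clear in the minuscule case. For $A_5$, the two root spaces of weight $\pm2$ commute with $e$.

So $V=V_0\oplus V_1\oplus V_{-1}$ has graded dimensions $(4,4,4)$ or $(0,6,6)$. By the symplectic slice theorem \cite{Los06}, $Y_{\theta_0}$ is locally the Hamiltonian reduction of $V$ by $S$. This is $\bC^4\times X_3$ or $X_5$. The weights $\theta_\pm$ restrict to characters of $S$ of opposite signs, and these give the two resolutions.
\end{proof}

\subsection{The movable cone}

\begin{lemma}\label{lem:picard}
For generic $\theta$, the group $\Pic(Y_\theta)$ has rank at most twelve.
\end{lemma}

\begin{proof}
We have $H^i(Y_\theta,\mathcal O)=0$ for $i>0$ by Grauert--Riemenschneider vanishing. So a line bundle on $Y_\theta$, linearised for scaling, extends equivariantly to the formal neighbourhood of $Y_\theta$ in $\cY_\theta$. Since $\cY_\theta$ is projective over a cone, the graded form of Grothendieck's existence theorem extends it to $\cY_\theta$. It therefore suffices to bound the rank of $\Pic(\cY_\theta)$.

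The variety $\overline{\bO}$ is the cone over a projectively normal homogeneous space whose Picard group is generated by $\mathcal O(1)$. So $\bC[\overline{\bO}]$ is factorial and $\Pic(\bO)=0$. In particular, non-zero linear forms are prime in this ring.

The open stratum of $\cY_\theta$ is an open substack of $[(\bO\times\ft)/T]$. Its Picard group is thus generated by the characters of $T$, and has rank at most six.

There are six relative positions for which $\fb_1+\fb_2$ is a hyperplane. By \eqref{eq:strata}, each contributes at most one prime divisor. In every other non-open stratum, two independent linear forms vanish on $e$, so the stratum has codimension at least two. The rank is therefore at most $6+6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
By Proposition \ref{prop:cone}, there is an irreducible triple with $x$ subregular and $y$ regular. The fibre of $Y_\theta$ over it is the subregular Springer fibre. This is a union of six lines, on which $\ell(\eta_1,\eta_2)$ has degrees $\eta_1(\alpha_j^\vee)$ for the simple coroots $\alpha_j^\vee$. Exchanging $x$ and $y$ gives six lines with degrees $\eta_2(\alpha_j^\vee)$. So $\ell$ is injective, and it is bijective by Lemma \ref{lem:picard}.

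The spaces $Y_\theta$ and their line bundles agree over the irreducible locus of $Y$. Its complement has codimension at least six. Symplectic resolutions are semismall \cite{Kal06}, so the preimage of the complement has codimension at least three. This proves compatibility.

Each of the twelve lines sweeps out a divisor. Hence a movable class has non-negative degree on all of them, and lies in $\ell(\overline\Theta)$. Conversely, $\ell(\theta)$ is relatively ample on $Y_\theta$ for every generic $\theta$. So the movable cone is $\ell(\overline\Theta)$.

The space $Y_\theta$ is constant on each chamber. By Theorem \ref{thm:walls}, a general class on a wall of a chamber inside $\Theta$ is not ample. So the chambers are exactly the ample cones.

Finally, any projective symplectic resolution of $Y$ is isomorphic to $Y_\theta$ in codimension one. Its ample cone is open in the movable cone, and so contains $\ell(\theta')$ for some generic $\theta'$. The resolution is then $Y_{\theta'}$.
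\end{proof}

\section{Comparison with Moduli Spaces of Sheaves}\label{sec:quiver}

Moduli spaces of semistable objects on a K3 surface are \'etale locally quiver varieties, even for non-generic stability conditions \cite{Dav24}. In this section we prove that $Y$ is not. All varieties carry their reduced structure.

\begin{theorem}\label{thm:notquiver}
The completed local ring of $Y$ at its vertex is not isomorphic to a completed local ring of any quiver variety.
\end{theorem}

By \cite{CB03,BS21}, it suffices to consider the vertex of a cone $\fM(\alpha)=\mu^{-1}(0)/\!\!/\mathrm{GL}_\alpha$ attached to a quiver $Q$. We grade its coordinate ring by the length of paths, so that the symplectic form has weight two.

\subsection{Gradings}

\begin{lemma}\label{lem:grading}
If $\fM(\alpha)$ and $Y$ have isomorphic completed local rings at their vertices, then $\bC[\fM(\alpha)]$ vanishes in degrees $1,\dots,8$.
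\end{lemma}

\begin{proof}
First, $\bC[Y]$ vanishes in degrees $1,\dots,4$. Indeed, the invariant tensors of $\mathfrak e_6$ of degree at most four are built from the Killing form and the bracket. So the invariants of these degrees are polynomials in $(x,x)$, $(x,e)$, $(e,e)$ and $(x,[e,[e,x]])$. The first three vanish because $x$, $e$ and $x+e$ are nilpotent. The last then vanishes because $[e,[e,x]]\in\bC e$.

Next, a non-zero homogeneous reflexive $p$-form on $Y$ with $p>0$ has positive weight. To see this, note that $Y$ has canonical singularities. So the form can be pulled back functorially along the scaling map $\mathbb A^1\times Y\to Y$ \cite{Keb13}. Regularity excludes negative weights, and restriction to $\{0\}\times Y$ excludes weight zero.

Identify the two completions. Let $E$ be the Euler field of $Y$, and let $\omega$ be its symplectic form, which has weight one. Let $\omega'$ be the symplectic form of $\fM(\alpha)$, and let $E'$ be half of its Euler field, so that $L_{E'}\omega'=\omega'$.

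Write $\omega'=\sum_{d\geq1}\omega'_d$ in the grading of $Y$. Since $\omega'^5$ is a unit multiple of $\omega^5$, the form $\omega_1'$ is non-degenerate on the smooth locus. Put $\xi=E'-E$. By Cartan's formula, the one-form
\[
\iota_\xi\omega'+\sum_{d\geq2}\Bigl(1-\frac1d\Bigr)\iota_E\omega'_d
\]
is closed. Its weights are positive, so it equals $df$ for a function $f$ vanishing at the vertex. All terms of $f$ have degree at least five. Hence $\iota_\xi\omega'$ has weights at least two, and $\xi$ has weights at least one.

It follows that $E'$ and $E$ have the same eigenvalues on $\mathfrak m/\mathfrak m^2$. These are at least five, so the generators of $\bC[\fM(\alpha)]$ have degree at least ten.
\end{proof}

\subsection{Singularities in codimension two}

Let $(-,-)$ be the symmetric Euler form of $Q$, let $\varepsilon_i$ be the simple roots, and put $p(\alpha)=1-\frac12(\alpha,\alpha)$. Let $\Sigma$ be the set of dimension vectors of simple modules over the preprojective algebra. We write $\delta$ for the minimal imaginary root of an affine quiver. We need the following results of Crawley-Boevey.

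\begin{enumerate}
\item[(a)] A positive root $\alpha$ lies in $\Sigma$ if and only if $p(\alpha)>\sum p(\beta_j)$ for every non-trivial decomposition into positive roots. In this case $\dim\fM(\alpha)=2p(\alpha)$, and the simple modules are dense. If also $p(\alpha)\geq1$, then $(\alpha,\varepsilon_i)\leq0$ for all $i$. If $p(\alpha)=1$, then $\alpha=\delta$ for an affine subquiver \cite{CB01}.
\item[(b)] Suppose that $\beta\notin\Sigma$ has connected support and $(\beta,\varepsilon_i)\leq0$ for all $i$. Then there are three possibilities \cite[Theorem 8.1]{CB01}:
\begin{itemize}
\item $\beta=m\delta$ with $m\geq2$;
\item a separating edge has dimension one at both ends;
\item a separating edge joins a vertex of dimension one to an extending vertex of an affine part carrying a multiple of $\delta$.
\end{itemize}
\item[(c)] Every $\fM(\alpha)$ is a product of varieties $\fM(\beta)$ with $\beta\in\Sigma$ and of symmetric powers of surfaces $\fM(\delta)$ \cite{CB02}.
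\end{enumerate}

Let $\alpha\in\Sigma$, and consider a stratum of codimension two in which all non-rigid simple summands have multiplicity one. The local dimension vector again belongs to the set $\Sigma$ of the Ext-quiver. So, by (a) and \cite{CB03}, deleting the loops of the Ext-quiver leaves an affine diagram with dimension vector $\delta$. The transversal singularity is the Kleinian singularity of that type.

\begin{proposition}\label{prop:quiver}
Suppose that $0<\dim\fM(\alpha)\leq10$ and that $\bC[\fM(\alpha)]$ vanishes in degrees $1,\dots,8$. Then $\fM(\alpha)$ has a singularity in codimension two which is not of type $E_6$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shape of the quiver.} The smallest positive degree in $\bC[\fM(\delta)]$ is at most $2$ in type $A$. It is $4,6,8,12$ in types $D,E_6,E_7,E_8$. A factor which is a symmetric power of a surface therefore has singularities of type $E_8$ in codimension two.

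By (c), we may assume that $\alpha\in\Sigma$ has full support and that $2\leq p(\alpha)\leq5$. If a vertex of dimension one disconnects $Q$, then $\fM(\alpha)$ is a product of the quiver varieties of the pieces. By induction, we may assume that there is no such vertex.

If $\delta\leq\alpha$ for an affine subquiver, then $\bC[\fM(\alpha)]$ surjects onto $\bC[\fM(\delta)]$, because both rings are generated by traces of paths. So such a subquiver has type $\widetilde E_8$.

Excluding $\widetilde A$ shows that $Q$ is a tree. All its inner vertices have dimension at least two, so excluding $\widetilde D$ shows that $Q$ is a star with three arms. The inequalities $(\alpha,\varepsilon_i)\leq0$ imply that the dimension drops at each step along an arm, and that the drops weakly decrease. They also show that the three first drops sum to at most the central dimension. Excluding $\widetilde E_6$ and $\widetilde E_7$ now shows that the arms have lengths $1$, $2$ and at least $5$.

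\emph{Step 2: orthogonal vertices.} The vertices with $(\alpha,\varepsilon_i)=0$ form a union $I$ of finite Dynkin diagrams. We have
\begin{equation}\label{eq:eight}
\sum_{i\notin I}\alpha_i\leq-(\alpha,\alpha)=2p(\alpha)-2\leq8 .
\end{equation}
Since $Q$ has at least nine vertices, $I\neq\emptyset$. We claim that $I$ has a component of type $A$ or $D$.

Otherwise $I$ has type $E_j$ with $j\in\{6,7,8\}$. The central dimension is then $6d$ for some integer $d$. The first vertex outside $I$ has dimension $(9-j)d$. The remaining drops along the long arm, including the last drop to zero, are distinct integers smaller than $d$ with sum $(9-j)d$.

If $j\leq7$, this forces $d\geq5$, which contradicts \eqref{eq:eight}. If $j=8$, call these drops $f_1>f_2>\cdots$. Then $-(\alpha,\alpha)=2\sum_{u<v}f_uf_v\leq8$, so the drops are $d-1$ and $1$. Thus $\alpha$ is the sum of $d\delta$ and a simple root, and $p(\alpha)=d$. This contradicts (a).

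\emph{Step 3: a stratum of codimension two.} Let $\gamma$ be the highest root of a component $I_0$ of type $A$ or $D$, and put $\beta=\alpha-\gamma$. Each neighbour of $I_0$ is attached to a vertex where $\gamma$ has coefficient one. Hence $(\beta,\varepsilon_i)\leq0$ for all $i$. Moreover, $\beta$ is non-negative with connected support, and $p(\beta)=p(\alpha)-1$.

If $\beta\in\Sigma$, take the sum of a simple module of dimension $\beta$ and of vertex simples of total dimension $\gamma$. It lies in a stratum of codimension two, with transversal singularity of type $I_0$.

If $\beta\notin\Sigma$, we apply (b). The entries of $\beta$ strictly decrease along the arms of its support. So $\beta=m\delta$ or $\beta=m\delta+\varepsilon_\infty$, where $m\geq2$ and $\infty$ is the next vertex on the long arm after the extending vertex.

In the first case $p(\alpha)=2\leq m$, which contradicts (a). In the second case $p(\alpha)=m+1$. Take the sum of $m$ distinct simple modules of dimension $\delta$ and of vertex simples. It lies in a stratum of codimension two. Its Ext-quiver has at least two end vertices attached to $\infty$, so the singularity has type $D$.
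\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notquiver}]
Suppose there were such an isomorphism. By Lemma \ref{lem:grading} and Proposition \ref{prop:quiver}, the cone $Y$ would have a singularity in codimension two which is not of type $E_6$. This contradicts Theorem \ref{thm:resolution}.
\end{proof}

\section{Examples and Comparison with Compact Varieties}\label{sec:examples}

\begin{example}
Take $g=0$ and one minimal class, so that $\dim M=2(h^\vee-r-1)$. For $E_6$, $E_7$ and $E_8$ this gives $10$, $20$ and $42$. The first space is smooth. By Section \ref{sec:char}, the second has only isolated singularities $\bC^{20}/\pm1$, which come from $A_7$. The third has stabiliser $\bZ/2$ along a tenfold, coming from $D_8$, and isolated points with stabiliser $\bZ/3$, coming from $A_8$.
\end{example}

The same three numbers are the dimensions of O'Grady's tenfold, of Carini's variety with $b_2=24$ \cite{Car26}, and of the variety with $b_2\geq24$ of Liu, Liu and Xu \cite{LLX24}. We record this only as an observation.

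\begin{remark}
Give $\ft_\bR\oplus\ft_\bR$ the negative definite form for which coroots have square $-2$. By Theorems \ref{thm:walls} and \ref{thm:models}, the walls are dual to curve classes of three types. They have square $-2$ on the boundary of the movable cone, $-8/3$ for a $\bP^3$-bundle, and $-4$ for a Lagrangian $\bP^5$.

These are three of the four numerical types of walls on compact manifolds of O'Grady's ten-dimensional type \cite{MO22}. The missing type has square $-2/3$, and is that of the exceptional curves of O'Grady's resolution itself. This is why we expect $Y$ to occur in a contraction of such a manifold. By Theorem \ref{thm:notquiver}, that contraction could not be a moduli space of semistable objects on a K3 surface.
\end{remark}

\end{document}
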